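\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{Entropy production and reversibility\\ for general stationary martingale problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian, Qian and Tang proved that, for a smooth uniformly elliptic stationary diffusion, reversibility, symmetry of the generator and zero entropy production are equivalent. We prove a quantitative version with no regularity, nondegeneracy or uniqueness hypothesis. To an operator $L$ on an algebra of test functions and a stationary marginal $\mu$ we attach an explicit number $\cE\in[0,\infty]$. We show that $\cE$ is the minimum, over all stationary solutions of the martingale problem, of the relative entropy per unit time between the process and its time reversal. When the stationary solution is unique, this gives an exact formula for its entropy production. The formula covers degenerate diffusions, singular invariant measures, jumps of infinite variation, infinite dimensions and momentum reversal. Without uniqueness the classical equivalence fails, even for coefficients that are H\"older continuous with exponent arbitrarily close to one.
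\end{abstract}

\section{Introduction}

Consider a stationary diffusion on $\R^d$ with generator $L=\frac12a:\nabla^2+b\cdot\nabla$ and marginal $\mu$. Its probability current is $J=b\mu-\frac12\dv(a\mu)$. If $J=v\mu$, the thermodynamic entropy production rate is
\begin{equation}\label{classical}
2\int v\cdot a^{-1}v\,d\mu .
\end{equation}
The main theorem of Qian, Qian and Tang \cite[Theorem 6]{QQT} says that the stationary minimal diffusion is reversible if and only if its generator is symmetric on $C_c^\infty$, and if and only if \eqref{classical} vanishes. It assumes smooth coefficients, uniform ellipticity and a one-sided bound on the divergence of the drift.

The quantitative form of this theorem is that \eqref{classical} \emph{equals} the relative entropy per unit time between the forward and reversed path laws.

\paragraph{Previous results.}
The strongest results that we know are the following.
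\begin{itemize}
\item For regular uniformly elliptic diffusions the identity is in Jiang, Qian and Qian \cite[Chapter 4]{JQQ}. Da Costa and Pavliotis \cite{DP} extended it to degenerate diffusions. They assume locally Lipschitz coefficients, a density $\mu=\rho\,dx$, and $\dv(a\rho)\in L^1_{\rm loc}$.
\item Zhang and Lu \cite{ZL} treat jump diffusions. They assume Lipschitz and growth conditions, that $a$ is positive definite or zero, that the jump kernel has a density, and that $\nabla\log\rho$ is bounded.
\item On Hilbert spaces, Li, Zhao and Zhu \cite{LZZ} prove that \eqref{classical} is a lower bound, provided $\dv(a\mu)$ is represented by a vector field. They get equality when, in addition, the reversed process solves the expected equation, that equation is unique in law, and a Girsanov exponential is a martingale. Duan, Zhang and Zimmer \cite{DZZ} treat perturbations of a reversible Gaussian process.
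\item The qualitative equivalence of symmetry and reversibility for well-posed martingale problems goes back to Fukushima and Stroock \cite{FS}. Time reversal formulas under a finite entropy condition relative to a regular reference process are in \cite{CCGL}.
\end{itemize}

\paragraph{What is new.}
Theorem~\ref{A} is a minimum principle that needs no uniqueness and no structure on the state space. Theorems~\ref{B} and~\ref{C} evaluate the minimum. As a result the entropy production identity holds in $[0,\infty]$ whenever the stationary solution of the \emph{forward} problem is unique. No regularity of $\mu$ is needed, and nothing is assumed about the reversed process. In particular, the regularity of $\dv(a\mu)$ assumed in \cite{DP} becomes a consequence of finite entropy production. Theorem~\ref{D} shows that uniqueness cannot be dropped from the identity.

\paragraph{Method and credit.}
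We never compute the reversed dynamics. The main step is a finite-dimensional separation argument, which approximates $L$ by jump generators with almost no increase in entropy production. Separation arguments were used to construct stationary solutions by Echeverr\'ia \cite{Ech}. Smoothing and passing to the limit follows the proofs of the superposition principle \cite{Fig,Tre}. Our variational functional is the infinitesimal form of the objective used by Kim, Bae, Lee and Jeong \cite{KBLJ} to estimate entropy production from data. Antisymmetric two-point tests are also used for the lower bound in \cite{LZZ}.

\section{Results}

\subsection{The minimum principle}

Let $E$ be a standard Borel space and $\mu$ a probability measure on $E$. Let $\theta$ be a Borel involution of $E$ that preserves $\mu$. Ordinary time reversal is the case $\theta=\mathrm{id}$; momentum reversal is another example. Let $\cA$ be a set of bounded Borel functions on $E$ such that
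\begin{itemize}
\item $F(u_1,\dots,u_N)\in\cA$ whenever $u_1,\dots,u_N\in\cA$ and $F\in C^\infty(\R^N)$;
\item $f\circ\theta\in\cA$ whenever $f\in\cA$;
\item a countable subset of $\cA$ separates points.
\end{itemize}
Let $L:\cA\to L^1(\mu)$ be linear.

A \emph{stationary solution} is the law $P$ on $E^{[0,\infty)}$ of a measurable stationary process $X$ with marginal $\mu$ such that
\begin{equation}\label{MP}
\E\Big[f(X_t)-f(X_s)-\int_s^tLf(X_r)\,dr\ \Big|\ \cF_s\Big]=0\qquad(f\in\cA,\ s<t),
\end{equation}
where $\cF_s=\sigma(X_r:r\le s)$. The Markov property is not required. We write $\cS$ for the set of stationary solutions and \emph{assume throughout that $\cS\neq\emptyset$}.

Let $P_T$ and $P_T^\dagger$ be the laws of $(X_t)_{t\le T}$ and $(\theta X_{T-t})_{t\le T}$. With $H$ denoting relative entropy, put
\[
H_T(P)=H(P_T\,|\,P_T^\dagger)=H(P_T^\dagger\,|\,P_T).
\]
The two expressions agree because reversal is an involution. The number $H_T(P)$ is the supremum of the relative entropies of the finite-dimensional distributions. For continuous or c\`adl\`ag processes it is therefore the usual path-space entropy. We call $P$ \emph{reversible} if $P_T=P_T^\dagger$ for all $T$.

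Let $\cD$ be the space of functions
\[
\Phi(x,y)=F(u(x),u(y)),\qquad u\in\cA^N,\quad F\in C^\infty(\R^{2N}),\quad N\ge1,
\]
that vanish on the diagonal of $E\times E$. Put $(x,y)^\dagger=(\theta y,\theta x)$, and use $\dagger$ also for the induced action on functions and measures. For $\Phi\in\cD$ set
\[
\Lambda\Phi(x)=\big(L\Phi(x,\cdot)\big)(x),\qquad \ell(\Phi)=\int\Lambda\Phi\,d\mu .
\]
Lemma~\ref{L1} gives this a precise meaning, which depends only on $L$ and $\mu$. Finally, let $\psi(s)=s+1-e^{-s}$ and define
\begin{equation}\label{defE}
\cE=\sup\big\{\ell(\psi(\ph)):\ \ph\in\cD,\ \ph^\dagger=-\ph\big\}\in[0,\infty].
\end{equation}
Functions with $\ph^\dagger=-\ph$ are called \emph{antisymmetric}.

\begin{theorem}\label{A}
\begin{enumerate}
\item[(a)] $H_T(P)\ge T\cE$ for every $P\in\cS$ and every $T>0$.
\item[(b)] There is $P_*\in\cS$ with $H_T(P_*)=T\cE$ for every $T>0$.
\item[(c)] The following are equivalent: $\cE=0$; $\cS$ contains a reversible law; and
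\begin{equation}\label{sym}
\int g\,Lf\,d\mu=\int(f\circ\theta)\,L(g\circ\theta)\,d\mu\qquad(f,g\in\cA).
\end{equation}
\end{enumerate}
In particular, if $\cS=\{P\}$, then $H_T(P)=T\cE$ for all $T$, and reversibility of $P$, the symmetry \eqref{sym} and $\cE=0$ are equivalent.
\end{theorem}

\subsection{Diffusions with jumps on $\R^d$}

Let $E=\R^d$ and $\cA=\R+C_c^\infty(\R^d)$, and let $\theta$ be linear and orthogonal. Write $z=y-x$ and consider
\[
Lf(x)=\tfrac12a(x):\nabla^2f(x)+b(x)\cdot\nabla f(x)+\int\big[f(y)-f(x)-\nabla f(x)\cdot z\,\one_{|z|\le1}\big]K(x,dy).
\]
Here $a$, $b$, $K$ are Borel, $a$ is symmetric and nonnegative definite, and $K(x,\{x\})=0$. Put $\nu(dx,dy)=\mu(dx)K(x,dy)$. To ensure that $L$ maps $\cA$ into $L^1(\mu)$, we assume that for every ball $B$
\begin{equation}\label{int}
\int_B(|a|+|b|)\,d\mu+\int_{\{x\in B\text{ or }y\in B\}}(1\wedge|z|^2)\,d\nu<\infty .
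\end{equation}
Let $\lambda=\nu+\nu^\dagger$, $p=d\nu/d\lambda$ and $q=d\nu^\dagger/d\lambda$, and put
\[
\cE_{\rm jump}=\frac12\int(p-q)\log\frac pq\,d\lambda\in[0,\infty].
\]
For $\omega\in C_c^\infty(\R^d;\R^d)$ let $\bar\omega(x)=\frac12(\omega(x)+\theta\omega(\theta x))$. When $\cE_{\rm jump}<\infty$, define the \emph{local current}
\begin{equation}\label{defJ}
J(\omega)=\int\big(b\cdot\bar\omega+\tfrac12a:\nabla\bar\omega\big)d\mu-\lim_{r\downarrow0}\int_{r<|z|\le1}\bar\omega(x)\cdot z\,d\nu .
\end{equation}
We will show that the limit exists. For $K=0$ and $\theta=\mathrm{id}$, this is the distribution $b\mu-\frac12\dv(a\mu)$. Write $|v|_{a^{-1}}^2=\min\{|w|^2:a^{1/2}w=v\}$. Throughout, $\min\emptyset=\infty$.

\begin{theorem}\label{B}
Suppose that $\cE_{\rm jump}<\infty$, that $a(\theta x)=\theta a(x)\theta$ for $\mu$-a.e.\ $x$, and that $J=v\mu$ with $v\in L^1_{\rm loc}(\mu;\R^d)$. Then
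\[
\cE=2\int|v|_{a^{-1}}^2\,d\mu+\cE_{\rm jump}\in[0,\infty].
\]
If any of the three conditions fails, then $\cE=\infty$.
\end{theorem}

Let $\tau_R=\inf\{t:|X_t|\ge R\text{ or }|X_{t-}|\ge R\}$. We say that \emph{local uniqueness} holds if, for each $R$, the martingale problem for $L$ with initial law $\mu$, stopped at $\tau_R$, has at most one c\`adl\`ag solution in law. This is what is needed for the minimal process to be well defined.

\begin{corollary}\label{cor1}
Assume \eqref{int} and local uniqueness. Let $P$ be a stationary solution with c\`adl\`ag paths in $\R^d$. Then $\cS=\{P\}$, so $H_T(P)/T$ is given by Theorem~\ref{B}.

In particular, let $K=0$ and $\theta=\mathrm{id}$, and suppose that either
\begin{enumerate}
\item[(i)] $a=\sigma\sigma^{\mathsf T}$ with $\sigma$ and $b$ locally Lipschitz, or
\item[(ii)] $a$ is continuous and pointwise positive definite, and $b$ is Borel and locally bounded.
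\end{enumerate}
Then for every invariant probability measure $\mu$ of the minimal diffusion,
\[
\frac{H_T(P)}T=\begin{cases}2\int|v|^2_{a^{-1}}\,d\mu&\text{if }b\mu-\frac12\dv(a\mu)=v\mu\text{ with }v\in L^1_{\rm loc}(\mu),\\ \infty&\text{otherwise.}\end{cases}
\]
Moreover, reversibility, symmetry of $L$ on $C_c^\infty$ with respect to $\mu$, and $J=0$ are equivalent.
\end{corollary}

This extends \cite[Theorem 6]{QQT}, with the symmetrizing weight taken to be the stationary density, as in the proof given there. Case (i) removes both hypotheses on $\mu$ made in \cite{DP}.

\subsection{Diffusions in any dimension}

Return to the general setting, with $\theta=\mathrm{id}$. Let $U$ be a separable Hilbert space. We call $L$ a \emph{diffusion operator with gradient} $D:\cA\to L^2(\mu;U)$ if, for all $u\in\cA^N$ and all smooth $F$,
\[
DF(u)=\sum_i\partial_iF(u)Du_i,\qquad
LF(u)=\sum_i\partial_iF(u)Lu_i+\frac12\sum_{i,j}\partial_i\partial_jF(u)\langle Du_i,Du_j\rangle .
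\]

\begin{theorem}\label{C}
For a diffusion operator, $\cE$ is the minimum of $2\int|w|^2d\mu$ over all $w\in L^2(\mu;U)$ such that
\begin{equation}\label{constraint}
\int\big(g\,Lf+\tfrac12\langle Dg,Df\rangle\big)d\mu=\int g\,\langle Df,w\rangle\,d\mu\qquad(f,g\in\cA).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2}
Let $P$ be a stationary weak solution, with marginal $\mu$, of $dX=b(X)\,dt+\sigma(X)\,dW$ in a separable Hilbert space $\mathcal H$. Here $W$ is cylindrical on $U$, and $b$, $\sigma$ are Borel. Suppose that $\int(|b|+\|\sigma\|_{\rm HS}^2)\,d\mu<\infty$ and that uniqueness in law holds from the initial law $\mu$. Then $H_T(P)/T$ is the minimum of $2\int|w|^2d\mu$ over all $w\in L^2(\mu;U)$ such that
\begin{equation}\label{hilbert}
\int\big(g\langle b,h\rangle+\tfrac12\langle\nabla g,\sigma\sigma^*h\rangle\big)d\mu=\int g\langle\sigma w,h\rangle\,d\mu
\end{equation}
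for all $h\in\mathcal H$ and all cylinder functions $g$ of class $C_b^\infty$.
\end{corollary}

Under the divergence assumption of \cite{LZZ}, condition \eqref{hilbert} says that $\sigma w$ is their irreversible drift. So under the hypotheses of Corollary~\ref{cor2}, their lower bound is always an equality.

\subsection{Sharpness}

\begin{theorem}\label{D}
Let $0<\alpha<1$ and $\theta=\mathrm{id}$. There are compactly supported $\alpha$-H\"older vector fields $\sigma,b$ on $\R^2$ and an absolutely continuous probability measure $\mu$ with the following properties. The operator $L=\frac12\sigma\sigma^{\mathsf T}:\nabla^2+b\cdot\nabla$ is symmetric on $C_c^\infty$ with respect to $\mu$, and $J=0$. Yet for every $e\in[0,\infty]$ there is a stationary Markov solution $P$ with continuous paths such that $H_T(P)=eT$ for all $T>0$.
\end{theorem}

Thus the inequality in Theorem~\ref{A}(a) can be strict by any amount, and ``Lipschitz'' in Corollary~\ref{cor1}(i) cannot be weakened to any H\"older class.

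Two qualifications concern only the case where uniqueness fails. We do not claim that the minimizer $P_*$ is Markov or, on $\R^d$, that its paths are locally bounded. Also, the processes in Theorem~\ref{D} are not claimed to be strong Markov.

\section{The two-point functional}

We use standard properties of relative entropy: the chain rule, data processing, joint convexity, weak lower semicontinuity, and the entropy inequality $\E_QG\le H(Q|P)+\log\E_Pe^G$.

Let $P\in\cS$ and $f\in\cA$. Stationarity and \eqref{MP} give, for $s<t$,
\begin{equation}\label{cont}
\E(f(X_t)-f(X_s))^2=-2\,\E\big[f(X_s)(f(X_t)-f(X_s))\big]\le2\|f\|_\infty\|Lf\|_1(t-s).
\end{equation}
The algebra $\cA$ contains the constants and generates the Borel $\sigma$-field, so it is dense in $L^1(\mu)$. Hence $t\mapsto g(X_t)$ is continuous in $L^1(P)$ for every $g\in L^1(\mu)$.

Put $\|f\|_*=\|f\|_\infty+\|Lf\|_1+\|L(f\circ\theta)\|_1$.

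\begin{lemma}\label{L1}
Each $\Phi\in\cD$ has an expansion $\Phi(x,y)=\sum_jg_j(x)f_j(y)$ with $f_j,g_j\in\cA$ and $\sum_j\|g_j\|_*\|f_j\|_*<\infty$. For any such expansion, define $\Lambda\Phi=\sum_jg_jLf_j$. Then for every $P\in\cS$,
\begin{equation}\label{deriv}
\lim_{h\downarrow0}\ \sup_{t\ge0}\ \E\Big|h^{-1}\E[\Phi(X_t,X_{t+h})\,|\,\cF_t]-\Lambda\Phi(X_t)\Big|=0 .
\end{equation}
Consequently $\Lambda\Phi$ does not depend on the expansion, $\Lambda$ is linear, and $\Phi\ge0$ implies $\ell(\Phi)\ge0$.
\end{lemma}

\begin{proof}
Write $\Phi=F(u(x),u(y))$. Since $u$ is bounded, we may change $F$ outside a large cube so that it becomes smooth and periodic.

Consider the map $G\mapsto L(G\circ u)$ from the Fr\'echet space of smooth functions on $\R^N$ with that period to $L^1(\mu)$. Its graph is closed. Indeed, suppose that $G_n\to0$ and $L(G_n\circ u)\to g$. Then \eqref{MP} gives $\int_0^t\E[k(X_0)g(X_r)]\,dr=0$ for every bounded Borel $k$, and differentiating at $t=0$ gives $g=0$.

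The same holds with $u\circ\theta$ in place of $u$. By the closed graph theorem, $\|G\circ u\|_*\le C\|G\|_{C^m}$ for some $C$ and $m$. The real Fourier series of $F$ has rapidly decreasing coefficients, so it provides the expansion.

Since $\Phi(x,x)=0$, we have $\Phi(x,y)=\sum_jg_j(x)(f_j(y)-f_j(x))$. By \eqref{MP} and stationarity, the expectation in \eqref{deriv} is at most
\[
\sum_j\|g_j\|_\infty\sup_{r\le h}\E|Lf_j(X_r)-Lf_j(X_0)|.
\]
This tends to zero by dominated convergence. The last assertions follow from \eqref{deriv}, because $\cS\ne\emptyset$.
\end{proof}

The Fourier series can be differentiated term by term. So for the operators in Theorems~\ref{B} and~\ref{C}, $\Lambda\Phi$ is obtained by applying the formula for $L$ in the variable $y$ and then setting $y=x$.

\section{Proof of Theorem~\ref{A}(a)}

Fix $P\in\cS$, $T>0$ and an antisymmetric $\ph\in\cD$. We may assume $P_T^\dagger\ll P_T$. We work on $E^{[0,T]}$ and write $\E$, $\E^\dagger$ for expectation under $P_T$, $P_T^\dagger$.

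Let $h=T/n$ and $\ph_k=\ph(X_{kh},X_{(k+1)h})$, and let $g=\Lambda(e^{-\ph}-1)$. With sums over $0\le k<n$, put
\[
S_n=\sum_k\ph_k,\qquad A_n=\sum_k\E[e^{-\ph_k}-1\,|\,\cF_{kh}],\qquad B_n=h\sum_kg(X_{kh}).
\]
Successive conditioning and the inequality $1+s\le e^s$ give
\begin{equation}\label{super}
\E\,e^{-S_n-A_n}\le1 .
\end{equation}
By \eqref{deriv}, $A_n-B_n\to0$ in $L^1(P_T)$ and $\E S_n\to T\ell(\ph)$.

The sequence $S_n$ is uniformly integrable under $P_T$. Indeed, its martingale part has second moment at most $n\E\ph_0^2$, which tends to $T\ell(\ph^2)$. Its predictable part $\sum_k\E[\ph_k|\cF_{kh}]$ differs by $o(1)$ in $L^1$ from $h\sum_k\Lambda\ph(X_{kh})$, and averages of identically distributed integrable variables are uniformly integrable.

Reversal changes $S_n$ into $-S_n$, and all one-time marginals of $P_T^\dagger$ equal $\mu$. Hence $G_n=-S_n-B_n$ is uniformly integrable under $P_T^\dagger$, and
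\[
\E^\dagger G_n\to T\ell(\ph)-T\ell(e^{-\ph}-1)=T\ell(\psi(\ph)).
\]
Fix $\delta>0$ and let $\Omega_n=\{|A_n-B_n|\le\delta\}$. Then $P_T(\Omega_n^c)\to0$, so $P_T^\dagger(\Omega_n^c)\to0$ by absolute continuity. The entropy inequality for $G_n\one_{\Omega_n}$, together with \eqref{super}, gives
\[
H_T(P)\ge\E^\dagger[G_n\one_{\Omega_n}]-\log\big(e^\delta+P_T(\Omega_n^c)\big)\longrightarrow T\ell(\psi(\ph))-\delta .
\]
Let $\delta\downarrow0$ and take the supremum over $\ph$. \qed

\section{Proof of Theorem~\ref{A}(b) and (c)}

If $\cE=\infty$, then (b) follows from (a). So in proving (b) we assume $\cE<\infty$.

A \emph{flux} is a finite nonnegative measure $\gamma$ on pairs of points. Put
\[
I(\gamma)=\int\log\frac{d\gamma}{d\gamma^\dagger}\,d\gamma ,
\]
with $I(\gamma)=\infty$ unless $\gamma\ll\gamma^\dagger$. Since $\gamma$ and $\gamma^\dagger$ have the same mass, $I\ge0$. The functional $I$ is convex and positively homogeneous, hence subadditive. It does not increase under a Markov kernel that commutes with $\dagger$.

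\subsection{Approximation by finitely many jumps}

\begin{lemma}\label{L2}
Let $\Phi_1,\dots,\Phi_m\in\cD$ and $\delta>0$. There is a finitely supported flux $\gamma$ on $E\times E$ such that $I(\gamma)\le\cE+\delta$ and $|\gamma(\Phi_i)-\ell(\Phi_i)|\le\delta$ for all $i$.
\end{lemma}

\begin{proof}
The points $(\gamma(\Phi_1),\dots,\gamma(\Phi_m),r)$, with $\gamma$ finitely supported and $I(\gamma)\le r<\infty$, form a convex cone in $\R^{m+1}$. We must show that its closure contains $(\ell(\Phi_1),\dots,\ell(\Phi_m),\cE)$.

Suppose not. By separation there are $\Psi\in\operatorname{span}(\Phi_i)$ and $c\in\R$ such that $\gamma(\Psi)\le cr$ on the cone, while $\ell(\Psi)>c\,\cE$. Taking $\gamma=0$ and $r=1$ shows that $c\ge0$. Both inequalities survive a small increase of $c$, so after rescaling we may take $c=1$. Thus
\begin{equation}\label{sep}
\gamma(\Psi)\le I(\gamma)\quad\text{for all finitely supported }\gamma,\qquad\text{and}\qquad\ell(\Psi)>\cE .
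\end{equation}

The function $\psi(s)-\psi(-s)=2s+2\sinh s$ is an odd diffeomorphism of $\R$. Therefore the equation
\[
\psi(\ph)-\psi(-\ph)=\Psi-\Psi^\dagger
\]
defines an antisymmetric $\ph\in\cD$. The difference $V=\Psi-\psi(\ph)$ satisfies $V^\dagger=V$.

Fix $\xi\in E\times E$. Put $s=\ph(\xi)$ and $\gamma=e^s\delta_\xi+\delta_{\xi^\dagger}$. Then
\[
I(\gamma)=s(e^s-1)=e^s\psi(s)+\psi(-s)=\gamma(\psi(\ph)).
\]
This also holds when $\xi=\xi^\dagger$, because then $s=0$. By \eqref{sep}, $(e^s+1)V(\xi)=\gamma(V)\le0$. Hence $\Psi\le\psi(\ph)$ everywhere. Positivity of $\ell$ now gives $\ell(\Psi)\le\ell(\psi(\ph))\le\cE$, which contradicts \eqref{sep}.
\end{proof}

\subsection{Embedding in a compact group}

Since $L^1(\mu)$ is separable, $\cA$ has a countable subset that is dense for the seminorm $\|f\|_1+\|Lf\|_1$. Add a countable separating family, split each function into its $\theta$-even and $\theta$-odd parts, and rescale. This gives $u_1,u_2,\ldots\in\cA$ with $|u_j|\le\frac12$ and $u_j\circ\theta=\pm u_j$, which separate points and whose span is dense for that seminorm.

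Let $\G=(\R/2\pi\mathbb Z)^{\mathbb N}$. In this section $z,z',w$ denote points of $\G$, and $dz$ is Haar probability measure. The map $x\mapsto(\arcsin u_j(x))_j$ is a Borel injection of $E$ into $\G$. By the Lusin--Souslin theorem we may identify $E$ with its image, a Borel subset of $\G$. After this identification:
\begin{itemize}
\item $u_j(x)=\sin x_j$;
\item every real trigonometric polynomial on $\G$ restricts to an element of $\cA$;
\item $\theta$ is the restriction of a coordinatewise change of signs on $\G$, which we also call $\theta$.
\end{itemize}

\begin{lemma}\label{L3}
Let $\rho$ be a continuous, strictly positive, $\theta$-invariant probability density on $\G$. Let $\Gamma$ be a flux on $\G\times\G$ whose two marginals have the same bounded density $m$. Write $\Gamma(dz,dz')=\rho(z)\,dz\,k(z,dz')$ with $k(z,\G)=m(z)/\rho(z)$. Then the jump process $Z$ with rate kernel $k$ and initial density $\rho$ is stationary, and its law satisfies $H_T\le T\,I(\Gamma)$.
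\end{lemma}

\begin{proof}
For large $M$, let $\Delta_M$ be the image of $(\rho-m/M)\,dz$ under $z\mapsto(z,z)$. Then $\pi=\Gamma/M+\Delta_M$ is a probability measure with both marginals equal to $\rho\,dz$. We can realize $Z_t=Y_{N_t}$, where $Y$ is the stationary Markov chain with $(Y_0,Y_1)\sim\pi$ and $N$ is an independent Poisson process of rate $M$. So $Z$ is stationary.

The sequence $(\theta Y_j,\dots,\theta Y_0)$ is a stationary Markov chain with pair law $\pi^\dagger$ and marginal $\rho\,dz$. By the chain rule, the relative entropy of $(Y_0,\dots,Y_j)$ with respect to it is $jI(\pi)$. Given $N_T$, the Poisson times in $[0,T]$ are invariant in law under reflection. Data processing therefore gives
\[
H_T\le MT\,I(\pi)\le T\,I(\Gamma)+MT\,I(\Delta_M).
\]
Bounding relative entropy by the $\chi^2$ divergence, we get
\[
I(\Delta_M)\le M^{-2}\int\frac{(m-m\circ\theta)^2}{\rho-(m\circ\theta)/M}\,dz=O(M^{-2}).
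\]
The law of $Z$ does not depend on $M$. Let $M\to\infty$.
\end{proof}

\subsection{The approximating processes}

Choose strictly positive trigonometric polynomials $\eta_n$ on $\G$ that are probability densities, are even in each coordinate, and satisfy $\eta_n\,dz\to\delta_0$ weakly. For example, take $1/n$ plus $(1-1/n)$ times the product of the $n$th Fej\'er kernels in the first $n$ coordinates. Put
\[
\rho_n(z)=\int\eta_n(z-x)\,\mu(dx).
\]
Then $\rho_n$ is continuous, strictly positive and $\theta$-invariant, and $\rho_n\,dz\to\mu$ weakly. Enumerate the real and imaginary parts of the characters of $\G$ as $e_1,e_2,\dots$

Fix $n$ and put $\delta=1/n$. For $z\in\G$ and a trigonometric polynomial $f$, define two elements of $\cD$ by
\[
\Phi_{f,z}(x,y)=\eta_n(z-x)\,[f(z+y-x)-f(z)],\qquad
\Psi_z(x,y)=\eta_n(z-x)-\eta_n(z-y).
\]
By \eqref{deriv} and stationarity, $\ell(\Psi_z)=0$.

The functions $\Psi_z$ and $\Phi_{e_j,z}$, for $z\in\G$ and $j\le n$, are uniformly bounded trigonometric polynomials in $(x,y)$ with frequencies in a fixed finite set. So they form a bounded subset of a finite-dimensional subspace of $\cD$. Apply Lemma~\ref{L2} to a basis of that subspace, with a small enough tolerance. We obtain a finitely supported flux $\gamma$ such that
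\begin{equation}\label{approx}
I(\gamma)\le\cE+\delta,\qquad|\gamma(\Psi_z)|\le\delta,\qquad|\gamma(\Phi_{e_j,z})-\ell(\Phi_{e_j,z})|\le\delta\qquad(z\in\G,\ j\le n).
\end{equation}

Let $\gamma'$ be the image of $\gamma(dx,dy)\,\eta_n(w)\,dw$ under $(x,y,w)\mapsto(x+w,y+w)$. This smoothing commutes with $\dagger$, so $I(\gamma')\le I(\gamma)$. The marginals of $\gamma'$ have bounded densities $m_1$ and $m_2$. Their difference is $d(z):=m_1(z)-m_2(z)=\gamma(\Psi_z)$, which has integral zero. For bounded Borel $g$, the substitution $z=x+w$ gives
\begin{equation}\label{smooth}
\int g(z)\,[f(z')-f(z)]\,\gamma'(dz,dz')=\int g(z)\,\gamma(\Phi_{f,z})\,dz .
\end{equation}

To make the marginals equal, set
\[
\Gamma_n=\gamma'+(2\delta+d(z'))\,dz\,dz'.
\]
Both marginals of $\Gamma_n$ have density $m_1+2\delta$. The added flux has mass $2\delta$ and density between $\delta$ and $3\delta$. By subadditivity,
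\[
I(\Gamma_n)\le\cE+\delta+2\delta\log3\le\cE+4/n .
\]
Let $Z^n$ be the process given by Lemma~\ref{L3} for $(\rho_n,\Gamma_n)$, and let $Q_n$ be its generator. Lemma~\ref{L3}, \eqref{approx} and \eqref{smooth} give
\begin{equation}\label{Zn}
H_T(Z^n)\le T(\cE+4/n),\qquad
\int\big|\rho_n(z)Q_ne_j(z)-\ell(\Phi_{e_j,z})\big|\,dz\le5/n\quad(j\le n).
\end{equation}

\subsection{Passage to the limit}

We claim that for each $f=e_j$ and each $g\in C(\G)$,
\begin{equation}\label{gen}
\limsup_{n\to\infty}\|Q_nf-g\|_{L^1(\rho_ndz)}\le\|Lf-g\|_{L^1(\mu)} .
\end{equation}
Write $f(x+w)=\sum_i\alpha_i(w)\beta_i(x)$ as a finite sum of products of trigonometric polynomials. Then
\[
\Phi_{f,z}(x,y)=\sum_i\eta_n(z-x)\,\alpha_i(z-x)\,[\beta_i(y)-\beta_i(x)].
\]
Since $L1=0$ by \eqref{MP}, it follows that $\ell(\Phi_{f,z})=\sum_i\int\eta_n(z-x)\alpha_i(z-x)L\beta_i(x)\,\mu(dx)$. Therefore
\[
\int|\ell(\Phi_{f,z})-\rho_n(z)g(z)|\,dz\le\int\eta_n(w)\int\Big|\sum_i\alpha_i(w)L\beta_i(x)-g(x+w)\Big|\,\mu(dx)\,dw .
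\]
The inner integral is continuous in $w$ and equals $\|Lf-g\|_{L^1(\mu)}$ at $w=0$. With \eqref{Zn}, this proves \eqref{gen}.

Taking $g=0$ in \eqref{gen} and arguing as in \eqref{cont}, we get
\[
\E\big(e_j(Z_t^n)-e_j(Z^n_s)\big)^2\le C_j|t-s|,
\]
with $C_j$ independent of $n$. So for each choice of $j_1,\dots,j_k$, the functions $(t_1,\dots,t_k)\mapsto\E\prod_ie_{j_i}(Z^n_{t_i})$ are equicontinuous. Use the Arzel\`a--Ascoli theorem, a diagonal argument and compactness of $\G$. Along a subsequence, all finite-dimensional distributions of $Z^n$ converge weakly.

The limit $X$ is stationary and stochastically continuous, and its marginal is $\mu$. It therefore has a measurable modification with values in $E$. Call its law $P_*$.

Let $s<t$, and let $G$ be a continuous function of finitely many positions at times in $[0,s]$, with $|G|\le1$. For $f=e_j$ and $g\in C(\G)$, the martingale property of $Z^n$ gives
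\[
\Big|\E\big[(f(Z^n_t)-f(Z^n_s))G(Z^n)\big]-\int_s^t\E\big[g(Z^n_r)G(Z^n)\big]dr\Big|\le(t-s)\|Q_nf-g\|_{L^1(\rho_ndz)} .
\]
Let $n\to\infty$ using \eqref{gen}, and then let $g\to Lf$ in $L^1(\mu)$. By a monotone class argument, $X$ satisfies \eqref{MP} for every $e_j$, and in particular for every $u_j=\sin x_j$. The span of the $u_j$ is dense for $\|f\|_1+\|Lf\|_1$ and every $X_t$ has law $\mu$, so \eqref{MP} holds on all of $\cA$. Thus $P_*\in\cS$.

Finally, fix finitely many times in $[0,T]$. By \eqref{Zn}, data processing and lower semicontinuity, the corresponding marginals of $(P_*)_T$ and $(P_*)_T^\dagger$ have relative entropy at most $T\cE$. Taking the supremum gives $H_T(P_*)\le T\cE$. Together with (a), this proves (b). \qed

\subsection{Proof of (c)}

If $\cE=0$, then $P_*$ is reversible by (b).

If $P\in\cS$ is reversible, then $\E[g(X_0)f(X_h)]=\E[f(\theta X_0)g(\theta X_h)]$. Differentiating at $h=0$ gives \eqref{sym}.

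Assume \eqref{sym}. Applying it term by term to the expansion in Lemma~\ref{L1} gives $\ell(\Phi)=\ell(\Phi^\dagger)$ for all $\Phi\in\cD$. For antisymmetric $\ph$ we then have
\[
\ell(\psi(\ph))=\tfrac12\ell\big(\psi(\ph)+\psi(-\ph)\big)=\ell(1-\cosh\ph)\le0 .
\]
So $\cE=0$. \qed

\section{Evaluation of $\cE$}

We use the following fact twice. Let $J$ be a linear functional on a vector space, and let $\Xi$ be a linear map from that space to a Hilbert space. Then
\begin{equation}\label{riesz}
\sup_\omega\big\{2J(\omega)-\tfrac12\|\Xi\omega\|^2\big\}=\min\big\{2\|w\|^2:\ J(\omega)=\langle\Xi\omega,w\rangle\text{ for all }\omega\big\}.
\end{equation}
The inequality $\le$ follows by completing the square. If the supremum is finite, scaling gives $|J(\omega)|\le C\|\Xi\omega\|$. The Riesz theorem then gives an admissible $w$ in the closure of the range of $\Xi$. Letting $\Xi\omega\to2w$ gives equality.

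\subsection{Proof of Theorem~\ref{B}}

\emph{Step 1: the test functions.}
Each $\Phi\in\cD$ is smooth with bounded derivatives. It satisfies $|\Phi|\le C(1\wedge|z|)\one_{\{x\in B\text{ or }y\in B\}}$ for some ball $B$ centred at $0$. By \eqref{int}, $\cD\subset L^2(\lambda)$.

Conversely, $\cD$ contains every $\Phi\in C_c^\infty(B_R\times B_R)$ that vanishes on the diagonal, where $B_R=\{|x|<R\}$. To see this, take $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B_{2R}$. Take a smooth $\zeta$ on $\R$ with $\zeta(1)=1$ and $\zeta=0$ on $(-\infty,\frac12]$. Then
\[
\Phi(x,y)=\Phi(\chi(x)x,\chi(y)y)\,\zeta(\chi(x))\,\zeta(\chi(y)).
\]

\emph{Step 2: the jump part.}
We have $p+q=1$ and $p^\dagger=q$, $\lambda$-a.e. For antisymmetric $\ph$ put
\begin{equation}\label{defj}
j(\ph)=\tfrac12\big[p\,\psi(\ph)+q\,\psi(-\ph)\big]=\tfrac12(p-q)(\ph+\sinh\ph)-\tfrac12(\cosh\ph-1).
\end{equation}
The set $\{|z|>r\}$ is $\dagger$-invariant. Hence, for antisymmetric $\ph\in\cD$ and $r>0$,
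\begin{equation}\label{offdiag}
\int_{|z|>r}\psi(\ph)\,d\nu=\int_{|z|>r}j(\ph)\,d\lambda .
\end{equation}
As a function of the value of $\ph$, the expression $j$ is concave and vanishes at $0$. Its supremum is $\frac12(p-q)\log(p/q)$, reached at $\ph=\log(p/q)\in[-\infty,\infty]$.

Let $\cD_0$ be the set of smooth antisymmetric functions with compact support disjoint from the diagonal. Then
\begin{equation}\label{supjump}
\sup_{\ph\in\cD_0}\int j(\ph)\,d\lambda=\cE_{\rm jump}.
\end{equation}
The inequality $\le$ holds pointwise. For the converse, let $O_m=\{|x|<m,\ |y|<m,\ |z|>1/m\}$, on which $\lambda$ is finite. Let $\ph_m$ be $\log(p/q)$ truncated at $\pm m$ and multiplied by $\one_{O_m}$. By monotone convergence, $\int j(\ph_m)\,d\lambda\uparrow\cE_{\rm jump}$. Each $\ph_m$ is a bounded $\lambda$-a.e.\ limit of functions in $C_c^\infty(O_m)$, and these may be antisymmetrized. This proves \eqref{supjump}.

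For $\ph\in\cD_0$, \eqref{offdiag} gives $\ell(\psi(\ph))=\int j(\ph)\,d\lambda$. So $\cE\ge\cE_{\rm jump}$, and from now on we may assume $\cE_{\rm jump}<\infty$.

Since $(p-q)^2\le(p-q)\log(p/q)$, we have $p-q\in L^2(\lambda)$. By \eqref{defj}, the map $\ph\mapsto\int j(\ph)\,d\lambda$ is finite and $L^2(\lambda)$-continuous on uniformly bounded subsets of $L^2(\lambda)$.

\emph{Step 3: the current exists.}
Let $\omega=\bar\omega$. The function $\ph_\omega(x,y)=\frac12(\omega(x)+\omega(y))\cdot z$ is antisymmetric. Therefore
\[
\int_{r<|z|\le1}\omega(x)\cdot z\,d\nu=\frac12\int_{r<|z|\le1}\ph_\omega\,(p-q)\,d\lambda-\frac12\int_{r<|z|\le1}(\omega(y)-\omega(x))\cdot z\,d\nu .
\]
Both integrals on the right converge absolutely as $r\downarrow0$, by Cauchy--Schwarz and \eqref{int}. So the limit in \eqref{defJ} exists.

\emph{Step 4: decomposition of the functional.}
Let $\ph\in\cD$ be antisymmetric and put $\omega(x)=\nabla_y\ph(x,x)$. Since $\nabla_x\ph(x,x)=-\omega(x)$, antisymmetry gives $\omega=\bar\omega$. The antisymmetric function $\ph-\ph_\omega$ has the expansion $\frac12z\cdot M(x)z+O(|z|^3)$. Here $M$ is a smooth, compactly supported field of symmetric matrices, and antisymmetry gives
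\begin{equation}\label{Modd}
M(\theta x)=-\theta M(x)\theta .
\end{equation}
Since $\psi(s)=2s-s^2/2+O(s^3)$, on the diagonal we have
\[
\nabla_y\psi(\ph)=2\omega,\qquad\nabla_y^2\psi(\ph)=\nabla\omega+(\nabla\omega)^{\mathsf T}+2M-\omega\otimes\omega .
\]
Insert these in the formula for $L$. Cut the jump integral at $|z|=r$, use \eqref{offdiag}, and let $r\downarrow0$. The result is
\begin{equation}\label{decomp}
\ell(\psi(\ph))=\Big[2J(\omega)-\frac12\int\omega\cdot a\omega\,d\mu\Big]+\int a:M\,d\mu+\int j(\ph)\,d\lambda .
\end{equation}

\emph{Step 5: the three terms can be maximized separately.}
Take any smooth compactly supported $\omega=\bar\omega$, any $M$ as above satisfying \eqref{Modd}, and any $\ph_0\in\cD_0$. Let $\chi\in C_c^\infty(\R^d)$ be radial and equal to $1$ near $0$. Then
\[
\ph^\varepsilon=\ph_0+\chi(z/\varepsilon)\big[\ph_\omega+\tfrac14z\cdot(M(x)+M(y))z\big]
\]
is an antisymmetric element of $\cD$, and its data in Step 4 are $\omega$ and $M$. As $\varepsilon\downarrow0$, it tends to $\ph_0$ boundedly and in $L^2(\lambda)$. Use \eqref{supjump}, \eqref{decomp} and the pointwise upper bound on $j$ to obtain
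\[
\cE=\sup_{\omega=\bar\omega}\Big[2J(\omega)-\frac12\int\omega\cdot a\omega\,d\mu\Big]+\sup_M\int a:M\,d\mu+\cE_{\rm jump}.
\]
All three terms are nonnegative.

The admissible $M$ are the fields $N(x)-\theta N(\theta x)\theta$, with $N$ symmetric, smooth and compactly supported. For these,
\[
\int a:M\,d\mu=\int\big(a(x)-\theta a(\theta x)\theta\big):N(x)\,d\mu .
\]
So the second supremum is $0$ if $a(\theta x)=\theta a(x)\theta$ $\mu$-a.e., and $\infty$ otherwise.

In the former case, convexity gives $\int\bar\omega\cdot a\bar\omega\,d\mu\le\int\omega\cdot a\omega\,d\mu$, while $J(\omega)=J(\bar\omega)$. So the first supremum may be taken over all $\omega$. Apply \eqref{riesz} with $\Xi\omega=a^{1/2}\omega\in L^2(\mu;\R^d)$. The constraint on $w$ reads $J=(a^{1/2}w)\mu$. The minimum is $2\int|v|^2_{a^{-1}}d\mu$ if $J=v\mu$ with $v\in L^1_{\rm loc}(\mu)$, and $\infty$ otherwise. \qed

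\subsection{Proof of Corollary~\ref{cor1}}

Let $P'\in\cS$. Apply martingale regularization to countably many $f\in C_c^\infty$ that are dense in $C_0(\R^d)$, as in \cite[Theorem 4.3.6]{EK}. This gives a c\`adl\`ag modification with values in the one-point compactification of $\R^d$.

Take $f_n\in C_c^\infty$ with $0\le f_n\le1$ and $f_n=1$ on $B_n$. For $|x|<R$ and $n>R+1$, we have $|Lf_n(x)|\le K(x,B_n^c)$. Optional stopping and \eqref{int} give
\[
|\E'f_n(X_{t\wedge\tau_R})-\E'f_n(X_0)|\le t\,\nu(B_R\times B_n^c)\to0 .
\]
So the stopped process stays in $\R^d$, and it solves the stopped martingale problem. By local uniqueness it has the same law under $P'$ as under $P$. Since $P(\tau_R\le T)\to0$ as $R\to\infty$, we get $P'=P$.

In cases (i) and (ii), condition \eqref{int} is immediate. Invariance of the probability measure $\mu$ implies that the minimal diffusion started from $\mu$ does not explode. On each ball the coefficients agree with bounded coefficients for which the martingale problem is well posed. In case (i) this is It\^o's theorem. In case (ii) it is the Stroock--Varadhan theorem for bounded continuous uniformly elliptic $a$ and bounded Borel $b$ \cite[Theorem 7.2.1]{SV}. Well-posedness implies uniqueness for the problem stopped on leaving an open set \cite[Theorem 4.6.1]{EK}. So local uniqueness holds, and Theorems~\ref{A} and~\ref{B} apply. \qed

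\subsection{Proofs of Theorem~\ref{C} and Corollary~\ref{cor2}}

Let $\ph=F(f(x),f(y))$ be antisymmetric, with $f\in\cA^N$. We may assume that $F(\xi,\zeta)=-F(\zeta,\xi)$ on $\R^{2N}$. Put $\omega_i(\xi)=\partial_{\zeta_i}F(\xi,\xi)$ and $g_i=\omega_i(f)$. The matrix $\partial_{\xi_j}\partial_{\zeta_i}F(\xi,\xi)$ is antisymmetric. So $\nabla_\zeta^2F(\xi,\xi)$ is the symmetric part of $\nabla\omega$, and the chain rules give
\[
\ell(\psi(\ph))=2\sum_i\int\big(g_iLf_i+\tfrac12\langle Dg_i,Df_i\rangle\big)d\mu-\frac12\int\Big|\sum_ig_iDf_i\Big|^2d\mu .
\]
Conversely, for any finite family $f_i,g_i\in\cA$, the right side is obtained from
\[
\ph=\frac12\sum_i(g_i(x)+g_i(y))(f_i(y)-f_i(x)).
\]
Theorem~\ref{C} now follows from \eqref{riesz} on $\cA\otimes\cA$, with $\Xi(g\otimes f)=g\,Df$. \qed

\medskip
For Corollary~\ref{cor2}, let $\cA$ be the cylinder functions of class $C_b^\infty$, and let $Df=\sigma^*\nabla f$. For $h\in\mathcal H$ put $f_R(x)=R\sin(\langle x,h\rangle/R)$. As $R\to\infty$,
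\[
Lf_R\to\langle b,h\rangle\ \text{ in }L^1(\mu),\qquad Df_R\to\sigma^*h\ \text{ in }L^2(\mu;U).
\]
So \eqref{constraint} implies \eqref{hilbert}. Conversely, let $f=F(\langle\cdot,h_1\rangle,\dots,\langle\cdot,h_N\rangle)$. Applying \eqref{hilbert} to the pairs $(g\,\partial_iF,h_i)$ and summing gives \eqref{constraint}.

It remains to check that $\cS=\{P\}$. Under any stationary solution, the martingale associated with $f\in\cA$ by \eqref{MP} has a continuous version with bracket $\int_0^t|Df|^2(X_r)\,dr$. This is the standard consequence of the chain rule for $L$. Using $f_R$ and letting $R\to\infty$, we find that
\[
M^h_t=\langle X_t-X_0,h\rangle-\int_0^t\langle b(X_r),h\rangle\,dr
\]
has a version that is a continuous square-integrable martingale with bracket $\int_0^t|\sigma^*(X_r)h|^2dr$.

Since $\int\|\sigma\|^2_{\rm HS}\,d\mu<\infty$, summing over an orthonormal basis gives a continuous $\mathcal H$-valued martingale with covariation $\int_0^t\sigma\sigma^*(X_r)\,dr$. On an extended probability space, such a martingale has the form $\int_0^t\sigma(X_r)\,dW_r$ \cite[Theorem 8.2]{DZ}. So every stationary solution is a weak solution with initial law $\mu$, and it equals $P$ by uniqueness in law. \qed

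\section{Proof of Theorem~\ref{D}}

\emph{The coefficients.}
Identify $\R^2$ with $\mathbb C$. Choose an integer $k\ge3$ with $1-2/k\ge\alpha$. On $[0,1]$ let $g(s)=C\int_0^s(r(1-r))^{k-1}dr$, normalized so that $g(1)=1$. For $x=g(s)e^{i\vartheta}$ with $0<s<1$, put
\[
\sigma(x)=g'(s)e^{i\vartheta},\qquad b(x)=\tfrac12g''(s)e^{i\vartheta}.
\]
Put $\sigma=b=0$ elsewhere.

The radial profiles $g'\circ g^{-1}$ and $g''\circ g^{-1}$ vanish at $0$ and $1$. Their derivatives at $r$ are $O((r(1-r))^{-2/k})$, so they are $(1-2/k)$-H\"older. For $0<|x'|\le|x|$ we have
\[
\Big|\frac{x}{|x|}-\frac{x'}{|x'|}\Big|\le2\min\Big(1,\frac{|x-x'|}{|x|}\Big).
\]
It follows that $\sigma$ and $b$ are $(1-2/k)$-H\"older on $\R^2$.

Let $\mu$ be the image of the uniform law on $[0,1]\times(\R/2\pi\mathbb Z)$ under $(s,\vartheta)\mapsto g(s)e^{i\vartheta}$. It is absolutely continuous. For $f\in\cA$ put $\tilde f(s,\vartheta)=f(g(s)e^{i\vartheta})$. Then
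\begin{equation}\label{tilde}
\widetilde{Lf}=\tfrac12\partial_s^2\tilde f,\qquad\partial_s\tilde f=0\ \text{ at }s=0,1,\qquad\partial_\vartheta\tilde f=\partial_\vartheta^2\tilde f=0\ \text{ at }s=0 .
\end{equation}
Integration by parts in $s$ shows that $L$ is symmetric on $\cA$. Solutions are constructed below, so Theorems~\ref{A}(c) and~\ref{B} give $\cE=0$ and $J=0$.

\emph{The solutions.}
Let $R_t=R_0+B_t+\kappa_t-\kappa_t'$ be stationary reflected Brownian motion on $[0,1]$. Here $\kappa$ and $\kappa'$ increase only when $R=0$ and $R=1$, respectively. It\^o's formula for $(1-R)^2$ gives $\E\kappa_T=T/2$.

Let $Y$ be an independent Brownian motion on $\R/2\pi\mathbb Z$ with constant drift $c$ and uniform initial law. Define
\[
\Theta_t=Y_{\kappa_t},\qquad X_t=g(R_t)e^{i\Theta_t}.
\]
The pair $(R,\Theta)$ is a continuous stationary Markov process with uniform marginal. For fixed $t$ we have $R_t>0$ almost surely, so $X_t$ determines $(R_t,\Theta_t)$. Hence $X$ is a stationary Markov process with marginal $\mu$, and it has the same value of $H_T$ as $(R,\Theta)$.

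The process $\Theta$ is a continuous semimartingale whose drift and bracket are multiples of $\kappa$, and so are carried by $\{R=0\}$. It\^o's formula and \eqref{tilde} give
\[
df(X_t)=\partial_s\tilde f(R_t,\Theta_t)\,dB_t+Lf(X_t)\,dt .
\]
So $X$ is a stationary solution.

\emph{The entropy.}
The process $R$ is reversible. Its local time $\kappa_t=\lim_{\varepsilon\downarrow0}(2\varepsilon)^{-1}\int_0^t\one_{R_s<\varepsilon}\,ds$ is a functional of its path, and reversal turns it into $\kappa_T-\kappa_{T-t}$.

Given $R$, the path of $\Theta$ on $[0,T]$ and the path of $Y$ on $[0,\kappa_T]$ determine each other, because $\kappa$ is continuous. Reversing $Y$ changes its drift from $c$ to $-c$. Thus the reversed law of $(R,\Theta)$ is given by the same construction with $-c$ in place of $c$. The chain rule and the Cameron--Martin formula give
\[
H_T=\tfrac12(2c)^2\,\E\kappa_T=c^2T .
\]
This realizes every finite $e$.

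For $e=\infty$, take $Y_s=Y_0+s$ instead. The same argument shows that $X$ is a stationary Markov solution. The continuous lift of $\Theta$ is nondecreasing, and it is nonconstant on $[0,T]$ with positive probability. Under the reversed law it is nonincreasing. So $P_T\not\ll P_T^\dagger$, and $H_T=\infty$. \qed

\end{document}
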